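# Strong approximation of stochastic integrands in UMD spaces: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Neerven, Veraar and Weis proved that every stochastically integrable process with values in a UMD space can be approximated strongly in measure by elementary processes whose stochastic integrals also converge. Their proof rests on the representation of integrable processes by γ-radonifying operators. We give a short proof from the definitions. It corrects the given approximants by a moving average of their differences, and it takes stochastic integrals only of finite-dimensional processes.

## 1. Introduction

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ satisfy the usual conditions, and put $\mu=dt\otimes\mathbb P$. Let $H$ be a separable real Hilbert space and $W$ an $H$-cylindrical Brownian motion for this filtration. As usual, this means that $W$ is adapted and that its increments after time $s$ are independent of $\mathcal F_s$.

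A real Banach space $E$ is *UMD* if there is a constant $\beta$ such that
$$\mathbb E\Big\|\sum_j\pm d_j\Big\|^2\le\beta^2\,\mathbb E\Big\|\sum_j d_j\Big\|^2$$
for all finite $E$-valued $L^2$ martingale difference sequences and all choices of signs.

Write $h\otimes x$ for the operator $g\mapsto[g,h]_H\,x$. An $\mathcal L(H,E)$-valued process is *elementary* if it is a finite sum of processes $\mathbf 1_{(s,t]\times A}\,h\otimes x$ with $A\in\mathcal F_s$. We write $I_t(\Theta)=\int_0^t\Theta\,dW$, and $\|\cdot\|_\infty$ for the norm of $C([0,T];E)$.

We prove the following result, which is Theorem 2.1 of [1]. Its hypotheses are exactly the definition, in [1], of "$\Phi$ is stochastically integrable with integral $\zeta$".

**Theorem.** *Let $E$ be UMD. Let $\Phi:[0,T]\times\Omega\to\mathcal L(H,E)$ be such that $\Phi h$ is strongly measurable and adapted for every $h\in H$. Suppose that elementary processes $\Phi_n$ and a $C([0,T];E)$-valued random variable $\zeta$ satisfy:*

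- (i) *$\langle\Phi_nh,x^*\rangle\to\langle\Phi h,x^*\rangle$ in $\mu$-measure for all $h\in H$ and $x^*\in E^*$;*
- (ii) *$\|I(\Phi_n)-\zeta\|_\infty\to0$ in probability.*

*Then there are elementary processes $\Psi_k$ such that $\|\Psi_kh-\Phi h\|\to0$ in $\mu$-measure for every $h\in H$, and $\|I(\Psi_k)-\zeta\|_\infty\to0$ in probability.*

### Previous work

The deterministic case goes back to Rosiński and Suchanecki [3]; see [2, Remark 3.3]. Garling [4] and McConnell [5] introduced the decoupling approach to random integrands. The theorem is closely related to a question in [5]. It was announced in [2] and proved in [1], and I know of no other proof.

The proof in [1] successively projects $\Phi$, truncates it, and replaces it by shifted dyadic conditional expectations. At each stage it must show that the new processes are stochastically integrable and that their integrals converge. For this it imports four results from [2]:

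- the characterisation of integrable processes by $\gamma(L^2(0,T;H),E)$-valued random variables;
- the continuity of the integral on that space of random variables;
- the series expansion of the cylindrical integral;
- a convergence theorem for γ-radonifying operators.

### What is new

Only the proof is new, and it needs none of these four results. Up to a routine approximation of scalar coefficients, the new sequence is
$$\Phi_k+K_k(\Phi_{n_k}-\Phi_k),$$
where $K_k$ is a truncated moving average in time.

Projection, truncation and averaging also occur in [1]. Here they act on the difference $\Phi_{n_k}-\Phi_k$. This difference is finite-dimensional, so no question of integrability arises. Its integral is already small, so we never have to prove that averaging approximates a stochastic integral. It is enough that $K_k$ is a contraction.

An example shows why averaging helps. Take $T=1$, $H=\mathbb R$, $E=\ell^4$, and let $\Phi_n$ equal the $j$-th unit vector on $((j-1)/n,j/n]$. Then (i) and (ii) hold with $\Phi=0$ and $\zeta=0$, although $\|\Phi_n(t)\|=1$ for $t>0$. The average of $\Phi_n$ over a window of length $\delta$, however, has norm at most $(n\delta)^{-3/4}$.

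Apart from basic measure theory, the proof uses only the real-valued Itô integral. The UMD property enters through one known lemma, which also underlies [2] and which we prove in full.

## 2. Finite-dimensional integrands

Let $\mathcal A$ be the class of finite sums
$$\Theta=\sum_l f_l\,h_l\otimes x_l,$$
where the $f_l$ are bounded, measurable, adapted real processes. Then $I(\Theta)=\sum_l x_l\int_0^\cdot f_l\,d(Wh_l)$ is defined by real Itô integrals.

Let $W'$ be a copy of $W$ on a second probability space $\Omega'$. For fixed $\omega$, the Wiener integral $G_\Theta=\int_0^T\Theta(s,\omega)\,dW'(s)$ is a finite-dimensional centred Gaussian vector. Put
$$N(\Theta)(\omega)=\big(\mathbb E'\|G_\Theta\|^2\big)^{1/2},\qquad N_t(\Theta)=N(\mathbf 1_{[0,t]}\Theta).$$

Fix $\omega$, and let $|\cdot|_2$ denote the $L^2$-norm in time. Then $N$ is a seminorm, and $N(\Theta)\le\sum_l|f_l|_2\|h_l\|\|x_l\|$. The variance of $\langle G_\Theta,x^*\rangle$ is $|\Theta^*x^*|_2^2$. Hence, for $\Theta,\Xi\in\mathcal A$,
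$$|\Theta^*x^*|_2\le\|x^*\|\,N(\Theta),\tag{1}$$
$$|\Xi^*x^*|_2\le|\Theta^*x^*|_2\ \text{ for all }x^*\quad\Longrightarrow\quad N(\Xi)\le N(\Theta).\tag{2}$$
To see (2), note that the difference of the two covariances is positive semidefinite. So $G_\Theta$ has the law of $G_\Xi+Z$ with $Z$ an independent centred Gaussian vector, and Jensen's inequality applies.

Every bounded, measurable, adapted real process is an $L^2(\mu)$-limit of real elementary processes [6, Lemma 3.2.4]. Approximating each $f_l$ in this way gives elementary processes $\Theta^j$ with
$$\|\Theta^j-\Theta\|\to0\text{ in }L^2(\mu),\qquad N(\Theta^j-\Theta)+\|I_T(\Theta^j-\Theta)\|\to0\text{ in }L^2(\Omega).\tag{3}$$
This approximation also shows that $\int_0^tf_l\,ds$ and $N_t(\Theta)$ are adapted. The process $N_t(\Theta)$ is nondecreasing by (2). It is continuous because $N(\mathbf 1_{(s,t]}\Theta)\le C_\Theta\sqrt{t-s}$.

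The next lemma is Garling's inequality [4] followed by Lenglart's stopping argument [7]. Results of this kind appear in [2, 5] and, for general tangent processes, in [8]. The sum-and-difference argument for the inequality is taken from [9]; see also [10].

**Lemma.** *Let $E$ be UMD and $\Theta_n\in\mathcal A$. Then $\|I(\Theta_n)\|_\infty\to0$ in probability if and only if $N(\Theta_n)\to0$ in probability.*

*Proof.* First let $\Theta=\sum_j\mathbf 1_{(t_{j-1},t_j]}v_j$ be elementary, with $v_j$ measurable for $\mathcal F_{t_{j-1}}$. Only a finite-dimensional subspace of $H$ is involved, so the increments $\Delta_j,\Delta_j'$ of $W,W'$ over $(t_{j-1},t_j]$ may be regarded as vectors in that subspace.

The centred Gaussian vectors $\Delta_j+\Delta_j'$ and $\Delta_j-\Delta_j'$ are independent of each other, and jointly independent of $\mathcal F_{t_{j-1}}\otimes\mathcal F'_{t_{j-1}}$. Hence
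$$d_{2j-1}=\tfrac12v_j(\Delta_j+\Delta_j'),\qquad d_{2j}=\tfrac12v_j(\Delta_j-\Delta_j')$$
is a martingale difference sequence on $\Omega\times\Omega'$. Its sum is $I_T(\Theta)$ and its alternating sum is $G_\Theta$. The UMD inequality, used in both directions, gives
$$\beta^{-2}\,\mathbb EN(\Theta)^2\le\mathbb E\|I_T(\Theta)\|^2\le\beta^2\,\mathbb EN(\Theta)^2.\tag{4}$$
By (3), this holds for all $\Theta\in\mathcal A$.

Let $U_t,V_t$ be the continuous adapted processes $\|I_t(\Theta)\|$ and $N_t(\Theta)$, in either order. For $a,b>0$ set
$$\tau=T\wedge\inf\{t:U_t\ge a\text{ or }V_t\ge b\}.$$
Applying (4) to $\mathbf 1_{[0,\tau]}\Theta$ gives $\mathbb EU_\tau^2\le\beta^2\,\mathbb EV_\tau^2\le\beta^2b^2$. On the event $\{\sup U\ge a,\ \sup V<b\}$ we have $U_\tau=a$. Therefore
$$\mathbb P(\sup U\ge a)\le\beta^2b^2/a^2+\mathbb P(\sup V\ge b).$$
Take $\Theta=\Theta_n$, let $n\to\infty$, and then let $b\downarrow0$. ∎

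## 3. Proof of the theorem

**Step 1: a fast subsequence.** By (ii) and the Lemma, $N(\Phi_m-\Phi_n)\to0$ in probability as $m,n\to\infty$. Passing to a subsequence, we may assume that
$$r_n:=\sum_{j\ge n}N(\Phi_{j+1}-\Phi_j)\longrightarrow0\quad\text{almost surely}.$$
For $m\ge n$ we have $N(\Phi_m-\Phi_n)\le r_n$.

Fix $h$ and $x^*$ of norm at most one. By (1), $|\langle(\Phi_m-\Phi_n)h,x^*\rangle|_2\le r_n$. Let $m\to\infty$ along a subsequence for which the convergence in (i) holds $\mu$-almost everywhere. Fatou's lemma gives
$$|\langle(\Phi-\Phi_n)h,x^*\rangle|_2\le r_n\quad\text{almost surely}.\tag{5}$$

**Step 2: the correction.** Choose finite-rank orthogonal projections $P_k$ on $H$ that converge strongly to the identity and satisfy $\Phi_kP_k=\Phi_k$. This is possible because $H$ is separable and each $\Phi_k$ involves only finitely many vectors of $H$.

Fix $k$ and put $R=(\Phi-\Phi_k)P_k$. Since $P_k$ has finite rank, $R$ is strongly measurable and adapted as an $\mathcal L(H,E)$-valued process. For $c,\delta>0$ define
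$$B=\{\|R\|\le c\},\qquad M_\delta g(t)=\frac1\delta\int_{(t-\delta)^+}^tg(s)\,ds,\qquad K\Theta=M_\delta(\mathbf 1_B\Theta P_k).$$
Then $K$ maps $\mathcal A$ into $\mathcal A$. The process $K\Phi$ is also well defined, as a Bochner integral, because $\mathbf 1_B\Phi P_k=\mathbf 1_B(R+\Phi_k)$ is bounded. For $n\ge k$ set
$$\Xi=\Phi_k+K(\Phi_n-\Phi_k)\in\mathcal A.$$

For $\Theta\in\mathcal A$ we have $(K\Theta)^*x^*=M_\delta(\mathbf 1_BP_k\Theta^*x^*)$. Each of $M_\delta$, $\mathbf 1_B$ and $P_k$ acts as a contraction on $L^2(0,T;H)$. By (2), therefore, for every choice of $c,\delta,n$,
$$N(\Xi-\Phi_k)\le N(\Phi_n-\Phi_k)\le r_k.\tag{6}$$

**Step 3: the parameters.** By the definitions,
$$\Xi-\Phi P_k=-\mathbf 1_{\{\|R\|>c\}}R+\big(M_\delta(\mathbf 1_BR)-\mathbf 1_BR\big)+K(\Phi_n-\Phi).$$
We make the operator norms of the three terms small in measure by choosing $c$, then $\delta$, then $n$.

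- The first term tends to $0$ pointwise as $c\to\infty$.
- The second tends to $0$ almost everywhere as $\delta\downarrow0$, by Lebesgue's differentiation theorem applied to the bounded paths of $\mathbf 1_BR$.
- For the third, apply the Cauchy–Schwarz inequality and (5), with $P_kh$ in place of $h$. For fixed $h,x^*$ of norm at most one, this gives
$$\sup_t|\langle K(\Phi_n-\Phi)(t)h,x^*\rangle|\le\delta^{-1/2}r_n\quad\text{almost surely}.$$
By strong measurability and the separability of $H$, all the operators involved map into one separable subspace of $E$. Their norms are thus computed by one countable family of pairs $(h,x^*)$. Hence $\sup_t\|K(\Phi_n-\Phi)(t)\|\le\delta^{-1/2}r_n\to0$ almost surely.

**Step 4: conclusion.** Let $0<\varepsilon_k\le2^{-k}$. Choose $\Xi$ as in Step 3 and approximate it as in (3). In view of (6), we obtain an elementary process $\Psi_k$ such that
$$\mu\big(\|\Psi_k-\Phi P_k\|>\varepsilon_k\big)<\varepsilon_k,\qquad\mathbb P\big(N(\Psi_k-\Phi_k)>r_k+\varepsilon_k\big)<\varepsilon_k.\tag{7}$$

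By the first estimate and the Borel–Cantelli lemma, $\|\Psi_k-\Phi P_k\|\to0$ almost everywhere. Since $\Phi P_kh\to\Phi h$ pointwise, $\Psi_kh\to\Phi h$ for all $h\in H$ outside a single $\mu$-null set. In particular, the convergence holds in measure.

By the second estimate, $N(\Psi_k-\Phi_k)\to0$ in probability. The Lemma gives $\|I(\Psi_k)-I(\Phi_k)\|_\infty\to0$ in probability, and (ii) completes the proof. ∎

## 4. Banach-space-valued Brownian motion

The same construction gives the variant in [1, Theorem 2.6]. Let $\nu$ be a centred Gaussian Radon measure on a Banach space $F$, with reproducing kernel Hilbert space $H$ and inclusion $i:H\to F$.

**Corollary.** *Let $\Gamma$ be an $\mathcal L(F,E)$-valued process such that $\Phi=\Gamma i$ satisfies the hypotheses of the theorem. Then there are $\mathcal L(F,E)$-valued processes $\Gamma_k$, with $\Gamma_ki$ elementary, such that $\|I(\Gamma_ki)-\zeta\|_\infty\to0$ in probability and $\Gamma_kx\to\Gamma x$ in measure for $\nu$-almost every $x$.*

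*Proof.* Since $i^*$ has dense range, $H$ has an orthonormal basis of the form $e_l=i^*x_l^*$. Put $S_jx=\sum_{l\le j}\langle x,x_l^*\rangle e_l$. Then $Q_j=S_ji$ is the orthogonal projection onto the span of $e_1,\dots,e_j$. The Karhunen–Loève expansion [11, Theorem 3.5.1] states that $iS_jx\to x$ for $\nu$-almost every $x$.

For fixed $k$, both $\|\Phi_kQ_j-\Phi_k\|$ and $N(\Phi_kQ_j-\Phi_k)$ tend to $0$ uniformly as $j\to\infty$. By the Lemma, (i) and (ii) are preserved if we replace $\Phi_k$ by $\Phi_kQ_{j_k}$, with $j_k$ increasing fast enough.

We may therefore run Section 3 with $P_k=Q_{j_k}$ and $\varepsilon_k=2^{-k}/(1+\|S_{j_k}\|)$. Since (3) changes only scalar coefficients, we can keep $\Psi_k=\Psi_kP_k$. Set $\Gamma_k=\Psi_kS_{j_k}$. Then $\Gamma_ki=\Psi_k$, and
$$\Gamma_kx-\Gamma x=(\Psi_k-\Phi P_k)S_{j_k}x+\Gamma(iS_{j_k}x-x).$$
The first term tends to $0$ in measure by (7). The second tends to $0$ pointwise for $\nu$-almost every $x$. ∎
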